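# Exact brane effective actions and the island rule from the weak energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Callebaut and Selle derived the effective action of an end-of-the-world brane in AdS$_3$ to lowest order in derivatives, and checked its island rule for a half-line in the vacuum. We complete their action to all orders. The result is a local dilaton gravity in closed form, which solves the $T\bar T$-like flow exactly at any tension. Non-local terms arise only when the reference metric is frozen. They start at quartic order in the Weyl mode, and we determine them recursively. We then prove that the island rule with undeformed CFT matter equals the bulk holographic entropy whenever the brane obeys the weak energy condition. This holds for branes of any shape, any number of intervals and any orientable bulk topology. Time-dependent states are included, given the usual maximin property of the bulk surface. The energy bound is sharp: at every negative tension the equality fails for a single interval.

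## 1 Introduction and overview of results

Doubly holographic models offer two ways to compute the entropy of radiation [1,2,3]. One can use an extremal surface in the bulk [4], which may end on an end-of-the-world (EOW) brane [5]. Or one can apply the island rule in the gravitational theory induced on that brane. The comparison is usually made for a brane near the asymptotic boundary, where the induced theory is known. Further inside, one needs the full action, including its derivative corrections.

Callebaut and Selle [6] approached this problem through holographic $T\bar T$ [7]. They wrote the brane metric as $g=e^\Phi\gamma$, with $R_\gamma=-2\lambda$ and $\lambda\in\{1,0,-1\}$. For a brane of tension $T_0$, the radial flow then gave

$$
W=\frac{c}{48\pi}\int d^2x\sqrt{-\gamma}\,\Big[D R_\gamma+4e^\Phi(F-T_0)\Big]+\text{derivative and non-local terms},\tag{1.1}
$$

$$
F=\sqrt{1-\lambda e^{-\Phi}},\qquad D=2\log\frac{e^{\Phi/2}+\sqrt{e^\Phi-\lambda}}{2-\lambda^2}.
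$$

The kinetic and four-derivative terms were found only at leading order in $e^{-\Phi}$, and the non-local sector only in part. The sequel [8] treats other bulk cosmological constants but leaves these terms open. The island calculation of [6] concerns a half-line, a maximally symmetric brane and a single saddle.

Our first main result is the exact completion of (1.1),

$$
\boxed{\;\mathcal W[\gamma,\Phi]=\frac{c}{48\pi}\int d^2x\sqrt{-\gamma}\left[D R_\gamma+\frac{(\nabla\Phi)^2}{F}+4e^\Phi(Fw-T_0)-2\log\Big(\frac{1+w}{2}\Big)\Box D\right]}\tag{1.2}
$$

with

$$
w=\sqrt{1-\frac{(\nabla\Phi)^2}{4(e^\Phi-\lambda)}} .
$$

Here $\gamma$ is an arbitrary metric, and the fields range over $F>0$, $w>0$. We show in section 2 that the Dirichlet functional is the stationary value

$$
W[g]=\underset{e^\Phi\gamma\,=\,g}{\rm ext}\ \mathcal W[\gamma,\Phi].\tag{1.3}
$$

With both fields set free, (1.2) is the exact braneworld action, and no non-local term is needed. If $\gamma$ is frozen at constant curvature, $W$ and $\mathcal W$ still agree through cubic order around every constant $\Phi$. Their difference is given to all orders by (2.10) and (2.11). In particular, the undetermined kinetic function of [6,8] is $E(\Phi)=1/F$.

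In section 3 we split the exact theory into an undeformed CFT and a gravitational sector, and read off the Wald entropy. Our second main result, proved in section 4 under the geometric assumptions stated there, is

$$
\boxed{\;\text{weak energy condition on the brane}\quad\Longrightarrow\quad S_{\rm island}(A)=S_{\rm HRT}(A)\;}\tag{1.4}
$$

for every finite union $A$ of bath intervals. The brane may carry classical matter, and the bulk may contain black holes. The islands agree as well, so all Page transitions occur at the same place in both descriptions.

The difficulty in (1.4) is global. The CFT entropy of radiation plus island is itself a minimum over channels, and only some channels have a bulk counterpart. The others contain geodesics that lie entirely behind the brane. We show that the weak energy condition prevents them from dominating on the true island. At negative tension they can dominate, and (1.4) fails.

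Several ingredients come from earlier work.

- An exact but implicit solution of the flow is Freidel's integral over zweibeins [9], also known as the massive gravity form of $T\bar T$ [10]. Section 3 is a translation of it into the variables of [6].
- The trial metrics of section 2 are the AdS version of those Izmestiev used for convex surfaces [11]. On shell they give the fluctuating-cutoff action of [6].
- The relation between a surface and a metric at infinity is due to Epstein [12].
- Island and bulk saddles were matched at constant brane angle in [13]. Basu, Wen and Zhou [14] described the brane as an envelope of cutoff spheres, and Lin, Lu and Wen [15] extended this to fluctuating branes. In [15] the two-interval channel is postulated.

To our knowledge, the closed form (1.2) with its non-local remainder, the dominance argument behind (1.4), and the failure at negative tension are new. We work at leading order in $c$, and take the HRT formula and the island rule as the two prescriptions to be compared.

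## 2 Exact integration of the $T\bar T$-like flow

We set the AdS radius to one, so that $c=3/2G$. The action and its variation are

$$
S_{tot}=\frac{c}{24\pi}\int\sqrt{-G}\,(R_G+2)+\frac{c}{12\pi}\int\sqrt{-g}\,(K-T_0),
$$

$$
\delta S_{tot}=-\frac{c}{24\pi}\int\sqrt{-G}\,\mathcal G^{MN}\delta G_{MN}-\frac{1}{4\pi}\int\sqrt{-g}\,\mathcal T^{\mu\nu}\delta g_{\mu\nu}.\tag{2.1}
$$

Here $\mathcal G_{MN}=R_{MN}-\frac12(R_G+2)G_{MN}$ and $\mathcal T_{\mu\nu}=\frac c6(K_{\mu\nu}-Kg_{\mu\nu}+T_0g_{\mu\nu})$. The radial constraint $\det K^\mu{}_\nu=1+R/2$ is equivalent to the trace flow equation of [6],

$$
T_0\,\mathcal T^\mu_\mu=-\frac{c}{12}R+\frac c6(T_0^2-1)-\frac3c\Big(\mathcal T^{\mu\nu}\mathcal T_{\mu\nu}-(\mathcal T^\mu_\mu)^2\Big).\tag{2.2}
$$

As in [6], we drop terms at the ends of the brane and at the lower end of the radial integral. The formulas also hold on closed Euclidean surfaces, with $W=\log Z$.

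### 2.1 A bulk metric for every pair $(\gamma,\Phi)$

Let $a(r)=\cosh r,\ e^r,\ \sinh r$ for $\lambda=1,0,-1$, and put $h=\dot a/a$. Then $\ddot a=a$ and $\dot a^2=a^2-\lambda$. Trade $(\gamma,\Phi)$ for

$$
g=e^\Phi\gamma,\qquad \rho=\tfrac12D(\Phi).
$$

This change of variables is invertible, and it gives $a(\rho)=e^{\Phi/2}$ and $h(\rho)=F$. Define $\theta(\Phi)$ by $d\theta=d\rho/a(\rho)$. Then $w^2=1-g^{\mu\nu}\partial_\mu\rho\,\partial_\nu\rho=1-\gamma^{\mu\nu}\partial_\mu\theta\,\partial_\nu\theta$.

Consider the region $r\le\rho(x)$ of the metric

$$
ds^2=dr^2+a(r)^2\,\hat\gamma,\qquad \hat\gamma=\frac{g-d\rho^2}{a(\rho)^2}=\gamma-d\theta^2 .\tag{2.3}
$$

Its boundary has induced metric $g$ for every $\rho$, and the unit normal there has $n_r=w$. The slices are two-dimensional, so their Einstein tensor vanishes. Only one bulk equation can therefore fail:

$$
\mathcal G_{rr}=-\frac{R_{\hat\gamma}+2\lambda}{2a^2},\qquad \mathcal G_{r\mu}=\mathcal G_{\mu\nu}=0 .\tag{2.4}
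$$

In Appendix A we evaluate $S_{tot}$ on (2.3) without imposing this last equation. The result is

$$
\mathcal W=\frac{c}{24\pi}\int\sqrt{-g}\left[\rho R+2hw-2T_0-2\log\Big(\frac{1+w}2\Big)\Box_g\rho\right].\tag{2.5}
$$

Using $\sqrt{-g}R=\sqrt{-\gamma}(R_\gamma-\Box\Phi)$ and $D'=1/F$, one integration by parts turns (2.5) into (1.2).

To vary $\mathcal W$, pull the varied region back to the original one along a radial vector field $\xi$, with $\xi^r=\delta\rho$ on the brane. The metric changes by $a^2\delta\hat\gamma+\mathcal L_\xi G$. The first piece drops out of the bulk term in (2.1), by (2.4). By the Bianchi identity, the second gives the boundary term $-\frac{c}{12\pi}\int\sqrt{-g}\,w\,\mathcal G_{rr}\,\delta\rho$. Since $\sqrt{-\hat\gamma}=w\sqrt{-g}/a^2$, we obtain

$$
\delta\mathcal W=\frac{c}{24\pi}\int\sqrt{-\hat\gamma}\,(R_{\hat\gamma}+2\lambda)\,\delta\rho-\frac1{4\pi}\int\sqrt{-g}\,\mathcal T^{\mu\nu}\delta g_{\mu\nu}.\tag{2.6}
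$$

Stationarity at fixed $g$ is thus exactly the missing Einstein equation. At a stationary point, $\mathcal W$ is the on-shell action, and its stress tensor is the Brown–York tensor of a bulk solution. It therefore obeys (2.2). This proves (1.3).

Conversely, a conserved solution of (2.2) defines a $K_{\mu\nu}$ obeying the Gauss–Codazzi equations, and hence a local embedding in AdS$_3$. After an isometry, the embedding is locally a graph $r=\rho(x)$ with $F,w>0$. So every solution of the flow arises locally from (1.2).

Varying $g$ as well imposes the Neumann condition $\mathcal T_{\mu\nu}=0$. Varying only the Weyl factor of $g$ imposes the conformal boundary condition $K=2T_0$.

This also settles the matching problem raised in [6]. On shell, $\mathcal W$ is the action of a fluctuating cutoff $\tilde\rho=D(\Phi)/2$ over the constant-curvature metric $\gamma-d\theta^2$. The two descriptions agree to all orders.

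### 2.2 The derivative terms

Expanding (1.2), the terms to be added to the integrand of (1.1) are

$$
\frac{(\nabla\Phi)^2}{2F}+\frac{e^{-\Phi}}{32F^3}\left[4(\nabla\Phi)^2\Box\Phi-\frac{e^\Phi+\lambda}{e^\Phi-\lambda}(\nabla\Phi)^4\right]+O(\nabla^6).\tag{2.7}
$$

Hence $E=1/F$. At large $\Phi$, both four-derivative coefficients agree with [6]. That reference also has a term $R_{\mu\nu}\nabla^\mu\Phi\nabla^\nu\Phi$, which at constant curvature is part of the kinetic term.

We can also see why the trace flow seemed to require a non-local term at two derivatives. By (A.1), the stationarity condition in (1.3) reads

$$
R_\gamma+2\lambda=2\lambda(\nabla\theta)^2+\frac{2}{w^2}\det(\nabla^\mu\nabla_\nu\theta).\tag{2.8}
$$

The two-derivative part of (2.2) is $F\Box D=\Box\Phi-(R_\gamma+2\lambda)$. If one sets $R_\gamma=-2\lambda$, the term $FD''(\nabla\Phi)^2=-2\lambda(\nabla\theta)^2$ is left over. In [6,8] it is cancelled by a non-local term. Here it is supplied by (2.8).

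### 2.3 Frozen reference metric and the non-local sector

Now fix $\gamma$ with $R_\gamma=-2\lambda$, and let $g=e^\Phi\gamma$. The stationary point lies at $\rho=D(\Phi)/2+\psi$ for some $\psi$. Define

$$
\sqrt{-\gamma}\,\mathcal E(\Phi,\psi)=\sqrt{-\hat\gamma}\,(R_{\hat\gamma}+2\lambda),\qquad \hat\gamma=(g-d\rho^2)/a(\rho)^2 .
$$

By (A.1), $\mathcal E$ is an analytic function of the fields and their first two derivatives, and

$$
\mathcal E(\Phi,0)=-2J,\qquad J=\frac{\det(\nabla^\mu\nabla_\nu\theta)}{w^3}+\frac{\lambda(\nabla\theta)^2}{w}.\tag{2.9}
$$

Write $\Phi=\Phi_0+\varphi$ with $\Phi_0$ constant, and put $F_0=F(\Phi_0)$ and $\Delta=\Box-2\lambda$. At $\varphi=0$ we have $\hat\gamma=(1-2F_0\psi)\gamma+O(\psi^2)$. Therefore

$$
\mathcal E=-2J+2F_0\Delta\psi+2\mathcal N(\varphi,\psi),
$$

where every term of $\mathcal N$ is at least quadratic and contains $\psi$. The equation $\mathcal E=0$ becomes

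$$
\psi=F_0^{-1}\Delta^{-1}\big(J-\mathcal N(\varphi,\psi)\big).\tag{2.10}
$$

Since $J=O(\varphi^2)$, the solution starts at second order, and each iteration fixes one more order. Integrating (2.6) along $s\psi$ gives

$$
\begin{aligned}
W[e^\Phi\gamma]-\mathcal W[\gamma,\Phi]&=\frac{c}{24\pi}\int_0^1ds\int\sqrt{-\gamma}\;\psi\,\mathcal E(\Phi,s\psi)\\
&=-\frac{c}{24\pi F_0}\int\sqrt{-\gamma}\;J\,\frac{1}{\Box-2\lambda}\,J+O(\varphi^5).
\end{aligned}\tag{2.11}
$$

In Lorentzian signature this is a formal series, with $\Delta^{-1}$ fixed by the boundary conditions that define the state. On closed Euclidean surfaces it converges for small $\varphi$, as shown in Appendix B.

The quartic term cannot be made local. For $\lambda=0$, its vertex is proportional to

$$
\frac{(p_1\wedge p_2)^2(p_3\wedge p_4)^2}{(p_1+p_2)^2}+\text{crossed terms}.
$$

At a generic point of $(p_1+p_2)^2=0$, the first numerator is non-zero and the crossed terms are regular. So the vertex has a pole. For $\lambda=\pm1$, the same vertex governs short distances.

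Finally, whenever $J=0$, the choice $\psi=0$ is an exact solution and there is no remainder. For $\lambda=0$ this covers every profile that depends on one Minkowski coordinate, including all flat FRW branes.

## 3 Matter, gravity and Wald entropy at finite cutoff

To apply the island rule we must separate out an undeformed CFT. We use the split of [9,10], and rederive it briefly to fix the normalization.

Let $e$ be a zweibein of $g$, and let $\mathsf K$ be the matrix $K^a{}_b$. Continue the bulk through the brane along its outward normals. This attaches a collar, in which $r$ now denotes the distance from the brane:

$$
ds^2=dr^2+g_r,\qquad e_r=(\cosh r+\mathsf K\sinh r)\,e,\qquad r\geq0 .\tag{3.1}
$$

The collar is locally AdS$_3$. It is regular if the real eigenvalues of $\mathsf K$ exceed $-1$, which we assume. At infinity it defines the metric $\tilde g=\lim e^{-2r}g_r$, with zweibein $\tilde e=\frac12(1+\mathsf K)e$.

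By the radial constraint, the area of a slice of the collar is

$$
\mathcal A(r)=\int\Big[e^{2r}\det\tilde e-\tfrac14\sqrt{-g}R+e^{-2r}\det(e-\tilde e)\Big].
$$

The unit-tension action cut off at $r$ obeys $dS/dr=\frac{c}{12\pi}(\mathcal A''-\mathcal A'-2\mathcal A)$. We integrate this to infinity and remove the anomaly term linear in $r$, which is the scheme of [6]. This gives

$$
W[g]=W_{CFT}[\tilde g]-\frac{c}{6\pi}\int\det(e-\tilde e)+\frac{c}{12\pi}(1-T_0)\int\det e .\tag{3.2}
$$

Varying the explicit $e$ on the right gives $\frac{c}{12\pi}\int\epsilon_{ab}\,((\mathsf K-T_0)e)^a\wedge\delta e^b$. This is already the whole Brown–York variation (2.1). The right side is therefore stationary in $\tilde e$, which may be treated as an independent field.

Put the CFT on a reference metric $\tilde\gamma$, with $\tilde g=e^\chi\tilde\gamma$. The Weyl anomaly gives $W=W_{CFT}[\tilde\gamma]+\bar S$, with

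$$
\bar S=\frac{c}{48\pi}\int\Big[\sqrt{-\tilde\gamma}\big(\chi R_{\tilde\gamma}+\tfrac12(\nabla\chi)^2\big)-8\det(e-\tilde e)+4(1-T_0)\det e\Big].\tag{3.3}
$$

There is only one curvature coupling, so

$$
S_{Wald}=\frac{c}{12}\chi .\tag{3.4}
$$

For an AdS$_2$ brane at constant $\rho$ we have $\chi=D-2\log2$. Equations (3.3) and (3.4) then reduce to the gravitational action and Wald entropy of [6]. For a general brane, $\chi$ depends on the slope, as made explicit in (4.4).

To obtain general shapes, we allow classical matter minimally coupled to $g$. It adds no Wald entropy. The Neumann condition becomes $K_{\mu\nu}-Kg_{\mu\nu}=8\pi G\,\tau_{\mu\nu}$, where $\tau_{\mu\nu}$ includes the tension. For an orthonormal pair $(u,m)$ with $u$ timelike, it gives $K(m,m)=8\pi G\,\tau(u,u)$. The weak energy condition is thus

$$
K(v,v)\geq0\quad\text{for all spacelike }v\text{ tangent to the brane}.\tag{3.5}
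$$

For pure tension it says $T_0\geq0$.

## 4 Island rule for branes of arbitrary shape

### 4.1 Set-up and statement

Let $M$ be an oriented and time-oriented, locally AdS$_3$ bulk. It is bounded by the bath and by smooth timelike branes, whose union we call $Q$. By (3.2), the CFT state is dual to the spacetime $\hat M$ obtained by attaching the collars (3.1).

We assume that $\hat M$ has two properties.

1. Its universal cover is a domain of AdS$_3$ that contains the geodesic between any two of its spacelike separated points.
2. A complete spacelike Cauchy slice lifts to a surface dividing AdS$_3$ into past and future. Any two distinct points of this surface, including its points at infinity, are spacelike separated. Its points at infinity include the ends of all lifted closed spacelike geodesics.

These are standard properties of global and Poincaré AdS$_3$, and of non-extremal BTZ and multi-boundary black holes up to their inner horizons [16].

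**Bulk perspective.** Let $A$ be a finite union of intervals on a slice of the bath, with endpoints away from the branes. The candidates are unions of spacelike geodesics in $M$ that are spacelike homologous to $A$ modulo $Q$, and are orthogonal to $Q$ where they end on it. The shortest one, $\Gamma$, gives $S_{\rm HRT}=\frac c6|\Gamma|$.

We assume that $\Gamma$ exists and has the maximin property [17]: it is the shortest curve in its homology class on some complete spacelike Cauchy slice $C$ of $M$.

For the Ryu–Takayanagi formula at a moment of time symmetry, all curves and islands lie on one hyperbolic surface. The maximin property is then the definition of $\Gamma$, and the required forms of properties 1 and 2 are elementary facts about $H^2$. Only the energy density on that slice needs to be non-negative.

**Brane perspective.** For $I\subset Q$, the generalized entropy is

$$
S_{gen}(I)=S^{\tilde\gamma}_{CFT}(A\cup I)+\frac{c}{12}\sum_{\partial I}\chi=S^{\tilde g}_{CFT}(A\cup I).\tag{4.1}
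$$

As in [6], the cutoff is one in the metric shown, and the bath metric is $dx^2/\delta^2$ with $\delta\to0$. The CFT is holographic. Its entropy is therefore a minimum over *channels*, meaning unions of geodesics in $\hat M$ that are spacelike homologous to $A\cup I$.

We call $I$ *extremal* if a dominant channel is stationary under all displacements of $\partial I$. Away from ties between channels, this is the condition $dS_{gen}=0$. The empty island counts as extremal. The island rule defines $S_{\rm island}(A)$ as the least value of $S_{gen}$ over extremal islands.

**Theorem.** *In this set-up, suppose that (3.5) holds. Then $S_{\rm island}(A)=S_{\rm HRT}(A)$. The minimum is attained by the part of $Q$ that bounds the homology region of $\Gamma$.*

### 4.2 Lengths and convexity

We work in the universal cover, using embedding coordinates $X\in\mathbb R^{2,2}$ with $X^2=-1$. A boundary point is a null vector $V$, normalized so that the boundary metric is $\frac14dV^2$. The geodesic from $V$ to $V'$ is

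$$
X(s)=\frac{e^{-s}V+e^{s}V'}{\sqrt{-2V\cdot V'}} .
$$

Along it,

$$
-X\cdot V=e^{\ell/2+s},\qquad -X\cdot V'=e^{\ell/2-s},\qquad \ell(V,V')\equiv\log\frac{-V\cdot V'}{2}.\tag{4.2}
$$

Thus $\ell$ is the signed length between the horospheres $-X\cdot V=1$ and $-X\cdot V'=1$. This is the usual regulated length: for two points of a flat bath in the vacuum it equals $2\log(|x-x'|/\delta)$.

We cut every curve that ends on the bath at the corresponding horosphere. Differences of the lengths compared below do not depend on $\delta$. We may therefore take $\delta$ so small that $\ell>0$ for each geodesic with a bath end that occurs in a comparison.

Let $P$ be a point of the brane and $N$ its outward unit normal. Put

$$
Y=P+N,\qquad Z=P-N .\tag{4.3}
$$

These are the two ends of the normal geodesic through $P$, and $\ell(Y,Z)=0$. Since $dY=(1+\mathsf K)dP$, we have $\frac14dY^2=\tilde g$. So $Y$ is the correctly normalized endpoint for (4.1). A channel $\Gamma'$ contributes $\frac c6\|\Gamma'\|$, where $\|\Gamma'\|$ is the sum of $\ell$ over its open geodesics and of the lengths of its closed ones.

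As an example, take a graph $\rho(x)>0$ over AdS$_2$. Then $P=\cosh\rho\,U+\sinh\rho\,n$, with $n$ a fixed unit vector and $U\perp n$. We can write $Y=(Y\cdot n)(U'+n)$, with $U'$ another point of unit AdS$_2$. For $\tilde\gamma=dU'^2$, this gives

$$
S_{Wald}=\frac c6\log\frac{\sinh\rho+w\cosh\rho}{2}.\tag{4.4}
$$

The formula of [6] is the case $w=1$.

The proof uses three tools.

**Convexity.** Appendix C shows that (3.5) implies

$$
\begin{aligned}
g_r(v,v)&\geq\cosh^2 r\;g(v,v)&&\text{if }g(v,v)>0,\\
K_r(v,v)&\geq\tanh r\;g_r(v,v)&&\text{if }g_r(v,v)>0,
\end{aligned}\tag{4.5}
$$

where $K_r=\frac12\partial_rg_r$. At a critical point of $r$ along a spacelike geodesic in the open collar, $\ddot r=K_r(\dot x,\dot x)>0$. So $r$ has no positive maximum. A spacelike geodesic that is closed, or has both ends in $M$ or on the bath, therefore stays in $M$.

Now let $X$ and $P$ lie on the lift of $C$, with $P$ on the brane. By properties 1 and 2 (the latter applied to the slice $\hat C$ defined below), they are joined by a spacelike geodesic. Write $X=\cosh d\,P+\sinh d\,m$. The geodesic stays in $M$, so $m\cdot N\leq0$. Hence

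$$
X\cdot N\leq0,\qquad -X\cdot Y\geq1 .\tag{4.6}
$$

Here $\hat C$ is $C$ together with the normal rays from $C\cap Q$. The first line of (4.5) shows that $\hat C$ is spacelike and complete. It also shows that collapsing the collar onto $Q$ maps causal curves to causal curves. As $\hat C$ is the preimage of $C$, it is a Cauchy slice of $\hat M$.

**Moving geodesics onto the slice.** We use an explicit form of Wall's representatives [17]. Let $V\neq V'$ be points at infinity of the lift of $\hat C$. Choose a future null vector $k$ orthogonal to both.

Each line $X(s)+\zeta k$ is a complete null geodesic. Its ends $\mp k$ are null separated from $V$, so by property 2 they lie strictly to the past and future of the slice. The line thus meets the slice exactly once, and transversally, at a point

$$
\beta(s)=X(s)+\zeta(s)k .
$$

Since $k$ is null and orthogonal to $V$ and $V'$, the curve $\beta$ has unit speed and still satisfies (4.2). Its limit points as $s\to\infty$ lie in the null plane spanned by $V'$ and $k$. By property 2 they equal $V'$, and likewise $\beta$ starts at $V$. For a closed geodesic the construction commutes with the holonomy, and gives a homotopic closed curve of the same length.

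Suppose each end is either a bath point or a vector $Y$ with $P\in C\cap Q$. Then (4.2) and (4.6) confine $\beta\cap C$ to $|s|\leq\ell/2$. So

$$
|\beta\cap C|\leq\ell\quad\text{if }\ell\geq0,\qquad\qquad \beta\cap C=\emptyset\quad\text{if }\ell<0 .\tag{4.7}
$$

**Multiple copies.** An integer chain on $C$ that is homologous to $jA$ modulo $Q$, with $j\geq1$, has length at least $j|\Gamma|$. Indeed, it is the jump set of an integer-valued function $f$, equal to $j$ on $A$ and to $0$ on the rest of the bath. The boundaries of the sets $\{f\geq i\}$, for $i=1,\dots,j$, each compete with $\Gamma$. Their total length is at most that of the chain.

### 4.3 Equality of the two entropies

**Every extremal island gives a bulk candidate.** Consider a geodesic of a stationary channel that joins $V$ to an island endpoint $Y$. Stationarity of $\ell(V,Y)$ means $V\cdot(1+\mathsf K)dP=0$. As $1+\mathsf K$ is invertible, $V$ lies in the span of $P$ and $N$. It is null and not proportional to $Y$, so $V\propto Z$.

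The geodesic is therefore the normal geodesic through $P$. It crosses the horosphere of $Y$ exactly at $P$, since $-P\cdot Y=1$.

Remove the normal rays from the channel. Distinct rays are disjoint, and by convexity the remaining geodesics lie in $M$. They form a bulk candidate of length $\|\Gamma'\|$, whose homology region is the restriction of the original one. Hence

$$
S_{\rm island}(A)\geq S_{\rm HRT}(A).\tag{4.8}
$$

In the other direction, let $I$ be the part of $C\cap Q$ that bounds the homology region of $\Gamma$. Extend $\Gamma$ by normal rays to $\hat\Gamma\subset\hat C$. This is a stationary channel for $A\cup I$, with $\|\hat\Gamma\|=|\Gamma|$. It remains to prove that it is dominant.

Orient each channel as the boundary of its homology region. Every point of $\partial(A\cup I)$ is then a source or a sink, in the same way for all channels.

**The island is never below the cutoff.** We claim that

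$$
\ell(Y_1,Y_2)\geq0\tag{4.9}
$$

for every lifted sink $Y_1$ and every lifted source $Y_2$ in $\partial I$.

Suppose not. By (4.7), some path in the lift of $\hat C$ joins $Y_1$ to $Y_2$ and avoids $C$. The lift of $\hat\Gamma$ contains geodesics $V_1\to Y_1$ and $Y_2\to V_2$. Let $\sigma_1,\sigma_2$ be their parts in $C$, of lengths $\ell_i=\ell(V_i,Y_i)>0$. We have $V_1\neq V_2$, since one is a source and the other a sink.

Let $\beta$ be the representative from $V_1$ to $V_2$. It is homotopic to the path $V_1\to Y_1\to Y_2\to V_2$. After projection to $C$, the chain

$$
2\Gamma-\sigma_1-\sigma_2+(\beta\cap C)
$$

is therefore homologous to $2A$ modulo $Q$. We take two copies of $\Gamma$ because $\sigma_1$ and $\sigma_2$ may project to the same component.

This chain has length at least $2|\Gamma|$, so $|\beta\cap C|\geq\ell_1+\ell_2$. By (4.7),

$$
\ell(V_1,V_2)\geq\ell_1+\ell_2 .
$$

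Both geodesics are normal to the brane, so $V_i=e^{\ell_i}Z_i$. The last inequality thus says $-Z_1\cdot Z_2\geq2$. Now (4.3) and (4.6) give

$$
-Y_1\cdot Y_2=-Z_1\cdot Z_2-2\,(P_1\cdot N_2+P_2\cdot N_1)\geq2 .\tag{4.10}
$$

This contradicts $\ell(Y_1,Y_2)<0$, and proves (4.9).

**The extended surface is dominant.** Let $\Gamma'$ be any channel for $A\cup I$. Each of its open geodesics joins a source to a sink. It has $\ell\geq0$, either by (4.9) or because it has a bath end.

Replace all geodesics of $\Gamma'$ by their representatives, and keep the parts in $C$. The result is homologous to $A$ modulo $Q$. By (4.7), its length is at most $\|\Gamma'\|$. Minimality of $\Gamma$ on $C$ gives

$$
\|\Gamma'\|\geq|\Gamma|=\|\hat\Gamma\| .
$$

So $\hat\Gamma$ is dominant, $I$ is extremal, and $S_{gen}(I)=S_{\rm HRT}(A)$. Together with (4.8), this proves the theorem. $\square$

### 4.4 Failure at negative tension

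Take the vacuum set-up of [6], but with $T_0=\tanh\bar\rho<0$. Let $A=[L_1,L_2]$, and choose its cross ratio in the window

$$
e^{2\bar\rho}<\eta<1,\qquad \eta=\frac{(L_2-L_1)^2}{4L_1L_2}.\tag{4.11}
$$

The two normal geodesics from $\partial A$ to the brane have total length $\log(4L_1L_2/\delta^2)+2\bar\rho$. The geodesic joining the ends of $A$ has length $\log\big((L_2-L_1)^2/\delta^2\big)$. The first option is shorter, because $\eta>e^{2\bar\rho}$.

On the brane side, each endpoint of an extremal island must lie on a normal geodesic that ends on $\partial A$. The only non-empty possibility is the mirror image of $A$. The CFT metric on the brane is $\tilde g=e^{2\bar\rho}(-dt^2+dz^2)/4z^2$, so for this island

$$
\ell(Y_1,Y_2)=2\bar\rho+\log\eta<0 .
$$

Consider the channel that joins $Y_1$ to $Y_2$ and $L_1$ to $L_2$. It is not stationary, and its length differs from that of the stationary channel by $2\log\eta<0$. It therefore dominates, and the mirror island is not extremal. Only the empty island remains, so

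$$
S_{\rm island}-S_{\rm HRT}=\frac c6\log\left(\eta\,\frac{1-T_0}{1+T_0}\right)>0 .\tag{4.12}
$$

The window (4.11) is non-empty for every $-1<T_0<0$. The bound zero in (3.5) therefore cannot be replaced by any negative constant. A half-line has only one channel and cannot detect this failure.

## 5 Discussion and outlook

We have completed the brane action of [6] to all orders in derivatives, and extended its island check to general regions, states and brane shapes. We close with one consequence and the limits of these results.

**The cutoff of the matter sector.** It was remarked in [6] that the split with undeformed matter seems to need no cutoff on the CFT. Equation (4.9) explains why, as far as entropies are concerned. Under the weak energy condition, the dominant island never has a source and a sink closer than the cutoff of $\tilde g$. At negative tension this protection is lost.

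**Assumptions.** In time-dependent states we assumed the maximin property and the regularity of $\hat M$. We did not derive them from the brane dynamics. We also proved convergence of the non-local series only in Euclidean signature.

**Other extensions.** A JT term placed on the brane by hand changes the angle at which the bulk surface meets it, and is not covered. Neither are corrections in $1/c$. In higher dimensions the collar is not determined locally by (3.1), and a different argument would be needed.

## A Evaluation of the action

Let $q$ be a two-dimensional metric and $f$ a function. Put $\bar q=q-df^2$ and $w^2=1-(\nabla f)^2$. The Gauss equation for the graph of $f$ in the product metric $q-dt^2$ gives

$$
\sqrt{-\bar q}\,R_{\bar q}=\sqrt{-q}\left[\frac{R_q}{w}-\frac{2\det(\nabla^\mu\nabla_\nu f)}{w^3}\right]=\sqrt{-q}\left[R_q-2\nabla_\mu\frac{j^\mu}{w(1+w)}\right],\tag{A.1}
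$$

where $j^\mu=\nabla^\mu f\,\Box f-\nabla^\nu f\,\nabla_\nu\nabla^\mu f$. The second form follows from

$$
\nabla\cdot j=2\det(\nabla\nabla f)-\tfrac12R_q(\nabla f)^2,\qquad j\cdot\nabla(\nabla f)^2=2(\nabla f)^2\det(\nabla\nabla f).
$$

For the metric (2.3),

$$
\sqrt{-G}\,(R_G+2)=\sqrt{-\hat\gamma}\,\big[R_{\hat\gamma}-2\partial_r(a\dot a)\big].
$$

To treat the lower end, close the region at a constant $r=r_-$ with a Gibbons–Hawking term and tension $-h(r_-)$. The Neumann condition then holds identically there, so this end does not contribute to (2.6). Its contribution to the action is the topological term $-\frac{c}{24\pi}r_-\int\sqrt{-\hat\gamma}R_{\hat\gamma}$, which we drop. Thus

$$
\frac{24\pi}{c}\mathcal W=\int\sqrt{-\hat\gamma}\,(\rho R_{\hat\gamma}-2a\dot a)+2\int\sqrt{-g}\,(K-T_0).\tag{A.2}
$$

From here on, derivatives refer to $g$. The bulk Hessian of $r$ is $h(G-dr^2)$. Restricting it to the brane gives

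$$
K_{\mu\nu}=\frac{h\,(g_{\mu\nu}-\nabla_\mu\rho\nabla_\nu\rho)-\nabla_\mu\nabla_\nu\rho}{w}.
$$

Apply (A.1) with $(q,f)=(g,\rho)$, perform the Weyl transformation by $a^{-2}$, and integrate by parts. This gives

$$
\int\sqrt{-\hat\gamma}\,\rho R_{\hat\gamma}=\int\sqrt{-g}\left[\rho R+\frac{2j\cdot\nabla\rho}{w(1+w)}-\frac{2h(1-w^2)}{w}\right].
$$

The terms of (A.2) proportional to $h$ add up to

$$
-\frac{2h(1-w^2)}{w}-2hw+\frac{2h(1+w^2)}{w}=2hw .
$$

Since $j\cdot\nabla\rho=(1-w^2)\Box\rho+w\nabla\rho\cdot\nabla w$, the other derivative terms add up to

$$
\frac{2j\cdot\nabla\rho}{w(1+w)}-\frac{2\Box\rho}{w}=-2\Box\rho+2\nabla\rho\cdot\nabla\log(1+w).
$$

A last integration by parts yields (2.5).

## B Convergence of the non-local series

Let the surface be closed, oriented and Euclidean. Near $(\varphi,\psi)=(0,0)$, $\mathcal E$ is an analytic map from $C^{3,\alpha}\times C^{3,\alpha}$ to $C^{1,\alpha}$. Its $\psi$-derivative at the origin is $2F_0\Delta$.

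For $\lambda=1$, the operator $\Delta=\Box-2$ is invertible. The analytic implicit function theorem gives a unique small solution $\psi(\varphi)$, with a convergent Taylor series. The same then holds for (2.11).

For $\lambda=0$ and $\lambda=-1$, the kernel of $\Delta$ consists of the constants and of the first spherical harmonics, respectively. We take $\psi$ orthogonal to the kernel and solve the projected equation in the same way. This leaves $\mathcal E\in\ker\Delta$, and we must show that it vanishes.

On the torus, Gauss–Bonnet gives $\int\sqrt\gamma\,\mathcal E=0$, so $\mathcal E=0$.

On the sphere, the Kazdan–Warner identity [18] states that $\int\sqrt{\hat\gamma}\,\xi^\mu\partial_\mu R_{\hat\gamma}=0$ for every conformal Killing vector $\xi$ of $\hat\gamma$. Equivalently, $\int\sqrt\gamma\,\mathcal E\,\hat\nabla\cdot\xi=0$. For $\hat\gamma$ near the round metric, three of these divergences are close to a basis of first harmonics. Hence $\mathcal E=0$ again.

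## C Convexity of the collar

We prove (4.5) at a point of the brane. By continuity, (3.5) makes the null components $K_{++}$ and $K_{--}$ non-negative. The discriminant of $\mathsf K$ is a positive multiple of $K_{++}K_{--}$, so its eigenvalues are real.

Adding an arbitrarily small positive definite form to $K$ preserves (3.5) and makes the eigenvalues distinct. The inequalities (4.5) survive the limit in which this form is removed. We may therefore assume that $\mathsf K$ has orthogonal spacelike and timelike eigenvectors. Their eigenvalues obey

$$
\kappa_s\geq0,\qquad \kappa_s\geq\kappa_t>-1 .
$$

Along (3.1), an eigenvector is stretched by $b=\cosh r+\kappa\sinh r>0$. Its eigenvalue becomes $\kappa(r)=(\kappa+\tanh r)/(1+\kappa\tanh r)$. Both expressions increase with $\kappa$. For a vector with $g$-orthonormal components $(v_s,v_t)$, it follows that

$$
g_r(v,v)=b_s^2v_s^2-b_t^2v_t^2\geq b_s^2\,g(v,v),
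$$

$$
K_r(v,v)=\kappa_s(r)b_s^2v_s^2-\kappa_t(r)b_t^2v_t^2\geq\kappa_s(r)\,g_r(v,v).
$$

Since $b_s\geq\cosh r$ and $\kappa_s(r)\geq\tanh r$, this gives (4.5).
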